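\documentclass[12pt]{amsart}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper, margin=1in]{geometry}
\usepackage{hyperref}

\setlist{noitemsep}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\bt}{bot}
\newcommand{\Store}{\text{\underline{Store}}}
\newcommand{\Fetch}{\text{\underline{Fetch}}}
\newcommand{\Twist}{\text{\underline{Twist}}}
\newcommand{\Load}{\text{\underline{Load}}}
\newcommand{\Unload}{\text{\underline{Unload}}}
\newcommand{\cC}{\mathcal{C}}

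\title{Gray codes and the longest game of Topswops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Description}

\subsection{Introduction}
\textit{Topswops}, invented by Conway in 1973, is played with a deck of cards numbered $1,\dots,n$. If the top card is $m$, the player reverses the order of the top $m$ cards, and this is repeated until the top card is $1$. Let $f(n)$ be the largest number of reversals in a game with $n$ cards. The problem of estimating $f(n)$ appears in the books of Gardner \cite[Chapter 6]{Gar88} and Knuth \cite[\S7.2.1.2, Exercises 107--109]{Knu11}.

Wilf proved that $f(n) \leq 2^{n-1}$ (see \cite{Gar88}), and Knuth lowered the base of this exponential to the golden ratio. In the other direction, Morales and Sudborough \cite{MS10} proved that $f(n) = \Omega(n^2)$. Exhaustive search has reached $f(19) = 221$ \cite{KTAA21}. The quadratic lower bound is still the one quoted in the recent papers \cite{Par25,Kra25}, and to our knowledge it has remained open whether $f(n)$ grows polynomially, exponentially, or at some rate in between.

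We prove that the growth is exponential (Theorems \ref{thm:main} and \ref{thm:growth}). The construction has a parallel in Xu's proof that the Turing machine Skelet \#17 does not halt \cite{Xu24}. There, the parities of a list of integers spell out the Gray code of a hidden counter, so that a long run can be followed through the counter alone. We plant such a counter in a deck. Its digits are the relative orientations of $k$ nested segments, and each digit costs $84$ cards.

\subsection{Topswops}
It is convenient to allow repeated cards until the last step. A \textit{word} is a finite sequence of positive integers, written from top to bottom, and a \textit{deck} is a word which is a permutation of $1,\dots,n$ for some $n$. On a word $S = (s_1,\dots,s_n)$ with $s_1 = m \leq n$, the game has two rules:
\begin{itemize}
    \item \underline{Flip}: If $m \geq 2$, pass to $P(S) := (s_m,\dots,s_2,s_1,s_{m+1},\dots,s_n)$. We call $m$ the \textit{length} of the flip.
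    \item \underline{Halt}: If $m = 1$, the game is over.
\end{itemize}
\begin{definition}
    Write $S \mapsto S'$ if the game started at the word $S$ arrives at the word $S'$.
\end{definition}

Our main result is the following.
\begin{theorem} \label{thm:main}
    For every $k \geq 1$, there is a deck of $84k+122$ cards whose game lasts exactly $22 \cdot 2^k - 19$ flips. Consequently, $f(n) \geq 2^{n/84}$ for all $n \geq 3$.
\end{theorem}

\begin{remark}
    Apart from \cite{Xu24}, the proof has the following antecedents. It depends on no result from any of them, and it needs no computer.
    \begin{itemize}
        \item Morales and Sudborough \cite{MS10} also build long games out of shorter ones, by chaining games of linear length. We instead run the same cards twice at each level of a recursion.
        \item Cards whose values stay undecided unless they reach the top are used in Knuth's search algorithm; see \cite[\S2]{KTAA21}.
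        \item Our blocks have two distinguishable ends, like the burnt pancakes of Gates and Papadimitriou \cite{GP79}.
        \item Exponential runs are known for two related processes, which served as models. One is McKinley's shuffle, which inserts the top card $m$ at position $m$ \cite{McK15}. The other is Thomason's lollipop algorithm, which repeatedly reverses one end of a Hamiltonian path \cite{Kra99,Cam01}.
    \end{itemize}
\end{remark}

\subsection{Growth rate}
Knuth's upper bound \cite[\S7.2.1.2, Exercise 108]{Knu11} states that $f(n) \leq \mathrm{Fib}_{n+1}-1$, where $\mathrm{Fib}_1 = \mathrm{Fib}_2 = 1, \mathrm{Fib}_3 = 2, \dots$ are the Fibonacci numbers. Together with Theorem \ref{thm:main}, it gives:
\begin{theorem} \label{thm:growth}
    We have $f(n) = 2^{\Theta(n)}$.
\end{theorem}
We do not determine the base of the exponential, and the constant $84$ has not been optimized. We also make no claim about the variant in which the game must end with a sorted deck.

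\section{Basics}

\subsection{Words and blocks}
We write concatenation of words as juxtaposition, and use the following notation:
\begin{itemize}
    \item $|S|$ is the length of $S$, and $\bar S$ is $S$ in reverse order.
    \item $\tp(S)$ and $\bt(S)$ are the first and last entries of $S$. Thus $\tp(\bar S) = \bt(S)$.
    \item For $\ell \geq 2$, the \textit{block} $[\alpha,\beta]_\ell$ is a word $(\alpha,*,\dots,*,\beta)$ of length $\ell$. The block $[\alpha]_1$ is the word $(\alpha)$.
\end{itemize}
An entry written $*$ is a \textit{blank}, and the other entries of a block are its \textit{labels}. We allow an end of a block to be a blank. Blanks stand for arbitrary positive integers: everything we prove about blocks holds however the blanks are filled in.

\subsection{Compound moves}
Every game we consider splits into groups of two or three flips, of the following kinds.
\begin{proposition} \label{prop:rules}
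    Let $T,Q,W,Z$ be words with $|T| \geq 1$ and $|Q|,|W| \geq 2$.
    \begin{itemize}
        \item $\Store$ $T$: If $\tp(T) = |TQ|$ and $\bt(Q) = |Q|$, then $TQZ \mapsto Q\bar TZ$ in two flips.
        \item $\Fetch$ $T$: If $\tp(Q) = |Q|$ and $\bt(Q) = |QT|$, then $QTZ \mapsto \bar TQZ$ in two flips.
        \item $\Twist$ $T$: If $\tp(T) = |TQW|$, $\bt(W) = |W|$ and $\tp(W) = |QW|$, then $TQWZ \mapsto Q\bar W\bar TZ$ in three flips.
    \end{itemize}
\end{proposition}
\begin{proof}
    The three games begin as follows:
    \begin{gather*}
        TQZ \mapsto \bar Q\bar TZ \mapsto Q\bar TZ, \qquad\qquad QTZ \mapsto \bar QTZ \mapsto \bar TQZ, \\
        TQWZ \mapsto \bar W\bar Q\bar TZ \mapsto W\bar Q\bar TZ \mapsto Q\bar W\bar TZ.
    \end{gather*}
    At each arrow, the hypotheses say that the top entry is the length of the reversed prefix.
\end{proof}

\section{The speedup}

\subsection{Counters}
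We want to treat a long stretch of the game as one more compound move. The next definition records what we need to know about that stretch.
\begin{definition} \label{def:counter}
    Let $b \geq 48$. A \textit{counter with offset $b$} is a triple $\cC = (U,E,F)$ of nonempty words with
    \begin{equation} \label{eq:counter}
        |F| = |U|+|E|, \qquad \bt(U) = b+|U|-26,
    \end{equation}
    which obeys two rules for every word $Z$:
    \begin{itemize}
        \item $\Load$: If $|Y| = b-2$, then $UYEZ \mapsto YFZ$.
        \item $\Unload$: If $|X| = b$ and $\tp(X) = b+33$, then $X\bar FZ \mapsto \bar UX\bar EZ$.
    \end{itemize}
\end{definition}
One should picture $E$ as an empty container, and $F$ as the same container with the cards of $U$ put away inside. It can be unloaded once it has been turned upside down. Apart from the stated conditions, the words $X$, $Y$ and $Z$ are arbitrary; this is what allows one counter to be used inside another.

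\begin{example} \label{ex:base}
    Given $b \geq 48$, put
    \[
        U := [b+40,b-16]_{10}, \qquad I_1 := [*,b+30]_{32}, \qquad I_2 := [b+43,*]_{33},
    \]
    and let $E := I_1I_2$ and $F := I_1\bar UI_2$. Then $(U,E,F)$ is a counter with offset $b$. Indeed, \eqref{eq:counter} is clear. Its $\Load$ is a single $\Store$ of $U$ with $Q = YI_1$, which has length $b+30$. Its $\Unload$ starts from $X\bar I_2U\bar I_1Z$, and is a single $\Fetch$ of $U$ with $Q = X\bar I_2$, which has length $b+33$.
\end{example}

\subsection{Adding a digit}
For the rest of this section, let $\cC = (U,E,F)$ be a counter with offset $b \geq 96$, and set
\[
    u := |U|, \qquad w := |E|, \qquad v := b+u, \qquad z := b+u+w.
\]
In particular $\bt(U) = v-26$. We introduce nineteen \textit{new blocks}. Eight of them will be stored and fetched:
\begin{align*}
    c &:= [z+16,\ b-9]_{3}, & d &:= [z+12,\ b-14]_{4}, & p &:= [z+33,\ b-5]_{4}, \\
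    q &:= [b-38,\ v-50]_{6}, & r &:= [z+35,\ v-16]_{3}, & s &:= [z+18,\ z+17]_{12}, \\
    t &:= [z+15,\ z+1]_{9}, & x &:= [z+11,\ b+33]_{6}.
\end{align*}
The other eleven form the walls of a larger container:
\begin{align*}
    A &:= [v-23]_{1}, & B &:= [z+32,\ b-34]_{2}, & C &:= [z+29,\ b-44]_{3}, \\
    D &:= [z+23,\ v-7]_{2}, & G &:= [z+6,\ v+14]_{5}, & H &:= [b+w-28]_{1}, \\
    J &:= [z+8]_{1}, & K &:= [b-1,\ z+5]_{2}, & L &:= [b-3,\ z+7]_{2}, \\
    M &:= [b-11,\ u+w+26]_{2}, & R &:= [v-14,\ *]_{16}.
\end{align*}
The blocks $A$, $H$ and $J$ are their own reversals. We abbreviate
\[
    V := p\,d\,c\,x\,U\,r\,t, \qquad |V| = u+29.
\]
\begin{definition} \label{def:next}
    Let $N(\cC) := (U',E',F')$, where
    \begin{align*}
        U' &:= x\,U\,s\,q, \\
        E' &:= A\,r\,B\,p\,C\,D\,t\,G\,H\,E\,J\,\bar d\,K\,L\,\bar c\,M\,R, \\
        F' &:= A\,B\,C\,\bar q\,D\,\bar M\,\bar L\,\bar K\,J\,\bar E\,H\,V\,\bar G\,\bar s\,R.
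    \end{align*}
\end{definition}
Both rules of $N(\cC)$ will load $\cC$, turn over the segment from $G$ to $M$, and unload $\cC$. The difficulty is that a card always calls for the same flip, while two cards of a deck never do. The auxiliary blocks shift things so that this is respected. For instance, $r$ makes the two $\Twist$ moves begin at different depths, while $c$ and $d$ give two different routes for bringing $x$ to the top.

\subsection{Speedup}
\begin{proposition} \label{prop:next}
    The triple $N(\cC)$ is a counter with offset $b-48$, and $|U'| = u+24$, $|E'| = w+60$. Each of its two rules consists of a $\Load$ of $\cC$, a $\Twist$ and an $\Unload$ of $\cC$, in this order, interspersed with $\Store$ and $\Fetch$ moves. Outside the two rules of $\cC$, the $\Load$ of $N(\cC)$ makes $21$ flips, and the $\Unload$ of $N(\cC)$ makes $19$ flips.
\end{proposition}
\begin{proof}
    Adding up lengths gives $|U'| = u+24$, $|E'| = w+60$ and $|F'| = u+w+84$. Also $\bt(U') = v-50 = (b-48)+|U'|-26$. This proves \eqref{eq:counter} for $N(\cC)$.

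    We verify the two rules by listing every move. Each row of the tables below shows a word and the move applied to it, and the result is the word in the next row. The tail $Z$ is never touched and is omitted.

    In a row that applies Proposition \ref{prop:rules}, a vertical bar marks the end of the first prefix to be reversed. The number $\sigma$ is the total length of the new blocks to the left of the bar, counting those inside $V$. Hence the position of the bar is $\sigma$ plus the lengths of those of $X,Y,U,E,F$ that lie to its left, in either orientation. The hypotheses of Proposition \ref{prop:rules} amount to the following, which can be read off in each row from the definitions of the blocks:
    \begin{enumerate}
        \item The first number in the last column equals both the top entry of the word and the position of the bar.
        \item The second number is the entry immediately to the left of the bar. It equals the first number minus $|T|$ for $\Store$ $T$, the first number plus $|T|$ for $\Fetch$ $T$, and $|W|$ for $\Twist$ $T$. Here $W$ is the segment in parentheses.
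        \item For $\Twist$ $T$, the third number is $\tp(W)$, and it equals the first number minus $|T|$.
    \end{enumerate}

    We begin with $\Load$. Let $|Y| = b-50$. The first word below is $U'YE'$.
    {\footnotesize
    \[
    \renewcommand{\arraystretch}{1.35}
    \begin{array}{r|l|l|c|l}
        & \text{Word} & \text{Move} & \sigma & \text{Flip lengths} \\ \hline
        1 & xUsqYArBpCDtGHEJ\bar dK \mid L\bar cMR & \Store\ x & 61 & z+11,\ z+5 \\
        2 & UsqYArBpCDtGHEJ\bar dK\bar xL\bar cMR & \Load\ \cC & & \\
        3 & sqYArBpCDt\,(GHFJ\bar dK\bar xL\bar cM) \mid R & \Twist\ s & 68 & z+18,\ u+w+26,\ z+6 \\
        4 & qYArB \mid pCDt\bar Mc\bar Lx\bar KdJ\bar FH\bar G\bar sR & \Fetch\ p & 12 & b-38,\ b-34 \\
        5 & \bar pqYArBCDt\bar Mc\bar Lx\bar K \mid dJ\bar FH\bar G\bar sR & \Fetch\ d & 45 & b-5,\ b-1 \\
        6 & \bar d\bar pqYArBCDt\bar M \mid c\bar Lx\bar KJ\bar FH\bar G\bar sR & \Fetch\ c & 36 & b-14,\ b-11 \\
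        7 & \bar c\bar d\bar pqYArBCDt\bar M\bar L \mid x\bar KJ\bar FH\bar G\bar sR & \Fetch\ x & 41 & b-9,\ b-3 \\
        8 & \bar x\bar c\bar d\bar pqYArBCDt\bar M\bar L\bar KJ\bar FH\bar G\bar sR & \Unload\ \cC & & \\
        9 & \bar U\bar x\bar c\bar d\bar pqYA \mid rBCDt\bar M\bar L\bar KJ\bar EH\bar G\bar sR & \Fetch\ r & 24 & v-26,\ v-23 \\
        10 & \bar r\bar U\bar x\bar c\bar d\bar pqYABCD \mid t\bar M\bar L\bar KJ\bar EH\bar G\bar sR & \Fetch\ t & 34 & v-16,\ v-7 \\
        11 & \bar VqYABCD\bar M\bar L\bar KJ\bar EH \mid \bar G\bar sR & \Store\ \bar V & 51 & z+1,\ b+w-28 \\
        12 & qYABC \mid D\bar M\bar L\bar KJ\bar EHV\bar G\bar sR & \Store\ q & 12 & b-38,\ b-44 \\
        13 & YABC\bar qD\bar M\bar L\bar KJ\bar EHV\bar G\bar sR & & &
    \end{array}
    \]
    }%
    In row 2, the word between $U$ and $E$ has length $48+|Y| = b-2$, so $\Load$ applies to $\cC$. In row 8, the word before $\bar F$ has length $50+|Y| = b$ and top entry $\bt(x) = b+33$, so $\Unload$ applies to $\cC$. Row 9 uses $\bt(U) = v-26$. The last word is $YF'$, as required. Outside rows 2 and 8 there are nine moves of two flips and one of three, for a total of $21$.

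    We turn to $\Unload$. Let $|X| = b-48$ and $\tp(X) = (b-48)+33 = b-15$. The first word below is $X\overline{F'}$.
    {\footnotesize
    \[
    \renewcommand{\arraystretch}{1.35}
    \begin{array}{r|l|l|c|l}
        & \text{Word} & \text{Move} & \sigma & \text{Flip lengths} \\ \hline
        1 & X\bar RsG \mid \bar VHEJKLM\bar Dq\bar C\bar BA & \Fetch\ \bar V & 33 & b-15,\ v+14 \\
        2 & pdcxUrtX\bar RsGHEJKLM\bar Dq\bar C \mid \bar BA & \Store\ p & 81 & z+33,\ z+29 \\
        3 & dcxUrtX\bar RsGHEJ \mid KLM\bar Dq\bar C\bar p\bar BA & \Store\ d & 60 & z+12,\ z+8 \\
        4 & cxUrtX\bar RsGHEJ\bar dKL \mid M\bar Dq\bar C\bar p\bar BA & \Store\ cx & 64 & z+16,\ z+7 \\
        5 & UrtX\bar RsGHEJ\bar dKL\bar x\bar cM\bar Dq\bar C\bar p\bar BA & \Load\ \cC & & \\
        6 & rtX\bar RsGHFJ\bar dKL\bar x\bar cM\bar Dq\bar C\bar p\bar B \mid A & \Store\ r & 83 & z+35,\ z+32 \\
        7 & tX\bar Rs\,(GHFJ\bar dKL\bar x\bar cM) \mid \bar Dq\bar C\bar p\bar B\bar rA & \Twist\ t & 63 & z+15,\ u+w+26,\ z+6 \\
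        8 & X\bar Rs\bar Mc \mid x\bar L\bar KdJ\bar FH\bar G\bar t\bar Dq\bar C\bar p\bar B\bar rA & \Fetch\ x & 33 & b-15,\ b-9 \\
        9 & \bar xX\bar Rs\bar Mc\bar L\bar KdJ\bar FH\bar G\bar t\bar Dq\bar C\bar p\bar B\bar rA & \Unload\ \cC & & \\
        10 & \bar U\bar xX\bar R \mid s\bar Mc\bar L\bar KdJ\bar EH\bar G\bar t\bar Dq\bar C\bar p\bar B\bar rA & \Fetch\ s & 22 & v-26,\ v-14 \\
        11 & \bar s\bar U\bar xX\bar R\bar Mc\bar L\bar KdJ\bar EH\bar G\bar t\bar D \mid q\bar C\bar p\bar B\bar rA & \Fetch\ q & 65 & z+17,\ z+23 \\
        12 & \bar q\bar s\bar U\bar xX\bar R\bar Mc\bar L\bar KdJ\bar EH\bar G\bar t\bar D\bar C\bar p\bar B\bar rA & & &
    \end{array}
    \]
    }%
    In row 5, the word between $U$ and $E$ has length $46+|X| = b-2$. In row 9, the word before $\bar F$ has length $48+|X| = b$ and top entry $b+33$. So both rules of $\cC$ apply where they are used. Row 10 again uses $\bt(U) = v-26$. The last word is $\overline{U'}X\overline{E'}$, as required. Outside rows 5 and 9 there are eight moves of two flips and one of three, for a total of $19$.
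\end{proof}

\section{Proof of the lower bound}

Fix $k \geq 1$. Let $\cC_0$ be the counter of Example \ref{ex:base} with offset $b_0 := 48(k+1)$, and let $\cC_{j+1} := N(\cC_j)$ for $0 \leq j < k$. By Proposition \ref{prop:next} and induction, each $\cC_j = (U_j,E_j,F_j)$ is a counter, with parameters
\begin{gather*}
    b_j = b_0-48j, \qquad u_j = 10+24j, \qquad w_j = 65+60j, \\
    v_j = b_0+10-24j, \qquad z_j = b_0+75+36j.
\end{gather*}
Here $b_j \geq 96$ for $j<k$, as the proposition requires, and $b_k = 48$. We first show that these words fit inside a deck.

\begin{proposition} \label{prop:distinct}
    The labels in the word $U_kE_k$ are pairwise distinct, and they lie in the interval $[2,84k+122]$.
\end{proposition}
\begin{proof}
    In Definition \ref{def:next}, the word $U'E'$ contains $U$, $E$ and each new block exactly once. So the labels of $U_kE_k$ are the four \textit{initial} labels
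    \[
        b_0-16, \quad b_0+30, \quad b_0+40, \quad b_0+43
    \]
    of $\cC_0$, together with $34$ labels for each $j \in [0,k-1]$. We sort the latter into five families:
    \[
    \renewcommand{\arraystretch}{1.2}
    \begin{array}{c|l}
        \text{Family} & \text{Labels} \\ \hline
        \text{I} & b_j+\{33,-1,-3,-5,-9,-11,-14,-34,-38,-44\} \\
        \text{II} & v_j+\{14,-7,-14,-16,-23,-50\} \\
        \text{III} & z_j+\{1,5,6,7,8,11,12,15,16,17,18,23,29,32,33,35\} \\
        \text{IV} & b_j+w_j-28 = b_0+37+12j \\
        \text{V} & u_j+w_j+26 = 101+84j
    \end{array}
    \]
    The smallest label is $b_{k-1}-44 = 52$, and the largest is $z_{k-1}+35 = 84k+122$.

    There is no repetition within a family. This is clear for IV and V. When $j$ increases by one, $b_j$, $v_j$ and $z_j$ change by $-48$, $-24$ and $36$, and the constants listed in I, II and III are pairwise incongruent modulo $48$, $24$ and $36$ respectively.

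    To compare different families, recall that $48 \mid b_0$. Hence $b_j \equiv 0$ and $v_j \equiv 10 \pmod{24}$, while $z_j \equiv 3 \pmod{12}$. The residues that occur are therefore
    \[
    \renewcommand{\arraystretch}{1.2}
    \begin{array}{c|c|l}
        \text{Family} & \text{Modulus} & \text{Residues} \\ \hline
        \text{I} & 24 & 4,9,10,13,14,15,19,21,23 \\
        \text{II} & 24 & 0,3,8,11,18,20 \\
        \text{III} & 12 & 0,2,3,4,6,7,8,9,10,11 \\
        \text{IV} & 12 & 1 \\
        \text{V} & 12 & 5
    \end{array}
    \]
    Thus I is disjoint from II, and III is disjoint from IV. No label outside V, initial or otherwise, is congruent to $5$ modulo $12$. The labels in I and II are at most $b_0+33$, and those in III and IV are at least $b_0+37$. So the five families are pairwise disjoint.

    It remains to compare the initial labels with I--IV. The only members of these families in $[b_0+25,b_0+48]$ are $b_0+33$ and $b_0+37$, which takes care of $b_0+30$, $b_0+40$ and $b_0+43$. The label $b_0-16$ is too small for III and IV, and is congruent to $8$ modulo $24$. The only members of I and II in that class are the numbers $v_j-50 \leq b_0-40$.
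\end{proof}

\subsection{Counting twists}
Use Proposition \ref{prop:next} repeatedly to expand a $\Load$ or $\Unload$ of $\cC_i$, where $0 \leq i \leq k$. Call each resulting $\Load$ or $\Unload$ of $\cC_0$ a \textit{tick}, and number the ticks $0,1,2,\dots$ in order. For $j \geq 1$, call the $\Twist$ in the middle of a $\Load$ or $\Unload$ of $\cC_j$ a \textit{$j$-twist}. Let $a_j(m)$ be the number of $j$-twists before tick $m$. As in \cite{Xu24}, write $\langle y \rangle := \lfloor y+1/2 \rfloor$, and let $\nu_2$ be the $2$-adic valuation.

\begin{proposition} \label{prop:gray}
    Either rule of $\cC_i$ contains exactly $2^i$ ticks. There is no $\Twist$ before the first tick or after the last. For $0<m<2^i$, there is exactly one $\Twist$ between ticks $m-1$ and $m$, and it is a $(\nu_2(m)+1)$-twist. Consequently,
    \[
        a_j(m) = \left\langle \frac{m}{2^j} \right\rangle \qquad \text{for } 1 \leq j \leq i \text{ and } 0 \leq m < 2^i.
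    \]
\end{proposition}
\begin{proof}
    The first three claims are trivial for $i=0$. For $i \geq 1$, Proposition \ref{prop:next} shows that the ticks and twists are those of a $\Load$ of $\cC_{i-1}$, then one $i$-twist, then those of an $\Unload$ of $\cC_{i-1}$. The claims follow by induction, because $\nu_2(2^{i-1})+1 = i$ and $\nu_2(2^{i-1}+m) = \nu_2(m)$ for $0<m<2^{i-1}$. Hence $a_j(m)$ is the number of odd multiples of $2^{j-1}$ in $[1,m]$, which is $\lfloor m/2^j+1/2 \rfloor$.
\end{proof}
So the parities of $a_i(m),\dots,a_1(m)$ form the Gray code of $m$, and the twists accumulate by the same law as the increments of Skelet \#17 in \cite[Proposition 2.2]{Xu24}. The length of the game can be read off from this counter.

\begin{corollary} \label{cor:count}
    The $\Load$ of $\cC_k$ makes exactly $22 \cdot 2^k-19$ flips.
\end{corollary}
\begin{proof}
    There are $2^k$ ticks of two flips each. For $1 \leq j \leq k$, each use of a rule of $\cC_j$ contains exactly one $j$-twist, so there are $a_j(2^k-1) = 2^{k-j}$ such uses. For $j=k$ the only use is a $\Load$. For $j<k$ they come in pairs of a $\Load$ and an $\Unload$. By Proposition \ref{prop:next}, the number of flips is
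    \[
        2 \cdot 2^k+21+\frac{21+19}{2}\sum_{j=1}^{k-1}2^{k-j} = 22 \cdot 2^k-19. \qedhere
    \]
\end{proof}

\subsection{Endgame}
We can now assemble the deck.
\begin{proof}[Proof of Theorem \ref{thm:main}]
    Let $Y := [1,*]_{46}$, let $Z$ be a single blank, and put $S_k := U_kYE_kZ$. Its length is
    \[
        (10+24k)+46+(65+60k)+1 = 84k+122.
    \]
    By Proposition \ref{prop:distinct}, its labels are distinct members of $[1,84k+122]$. Fill the blanks with the remaining integers of this interval, in any order. Then $S_k$ is a deck. Since $|Y| = b_k-2$, the $\Load$ of $\cC_k$ gives $S_k \mapsto YF_kZ$, and by Corollary \ref{cor:count} this takes $22 \cdot 2^k-19$ flips. The top card is now $1$, so the game ends. This proves the first claim.

    For the second, note that $f$ is nondecreasing, because placing the card $n+1$ under a deck of $n$ cards does not change its game. If $n \geq 206$, take $k := \lfloor (n-122)/84 \rfloor \geq 1$. Then $n<84(k+3)$, and so
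    \[
        f(n) \geq 22 \cdot 2^k-19 \geq 2^{k+3} > 2^{n/84}.
    \]
    If $3 \leq n \leq 205$, use the deck $(2,3,\dots,n,1)$. Its flips have lengths $2,3,\dots,n$, so $f(n) \geq n-1$. This suffices, since $2^{n/84} \leq 2$ for $n \leq 84$ and $2^{n/84}<8$ for $n \leq 205$.
\end{proof}

\begin{example}
    For $k=1$ we have $(b_0,u_0,w_0) = (96,10,65)$, and $S_1$ has $206$ cards. The lengths of its $25$ flips, grouped by the rows of the first table in Proposition \ref{prop:next}, are
    \begin{gather*}
        182,176;\quad \mathbf{136},\mathbf{126};\quad 189,101,177;\quad 58,62;\quad 91,95;\quad 82,85; \\
        87,93;\quad \mathbf{129},\mathbf{139};\quad 80,83;\quad 90,99;\quad 172,133;\quad 58,52.
    \end{gather*}
    The two ticks are in boldface, and the group of three flips is the twist between them.
\end{example}

\end{document}
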